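# The Weak Phase $2\beta+\gamma$ from Baryon Modes of $B$ Meson Decays with Unobserved Proton Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-dependent decays of $B^0$ into a charmed antibaryon, a proton and pions depend on the weak phase $\phi=2\beta+\gamma$. The known ways of extracting $\phi$ without knowing the small $b\to u$ amplitude use one coherent final-state amplitude, and do not cover a sum over the proton spin. It is shown that $\phi$ can nevertheless be determined modulo $\pi$, from terms at most linear in that amplitude and with no input on magnitudes or strong phases. Closed formulas give $\phi$ at the points, real or complex, where the spin density matrix of the charmed baryon is singular. Necessary and sufficient conditions are obtained for a phase to fit the data. The mode $p\bar\Lambda_c^-$ allows every phase, whereas $p\bar\Sigma_c(2520)\pi$ and, for any finite number of partial waves, $p\bar\Lambda_c^-\pi^0$ generically fix it. The $\Sigma_c(2520)$ mode also separates $CP$ violation in the $\Lambda_c$ decay from that in the $B$ decay.

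## 1. Introduction

Baryon modes of $B$ mesons give access to two kinds of $CP$ violation. One arises from $B^0$–$\bar B^0$ mixing. The other arises in the decay of the baryon itself and is measured by [1]

$$
\delta\alpha=\frac{\alpha+\bar\alpha}{\alpha-\bar\alpha}, \tag{1}
$$

where $\alpha$ and $\bar\alpha$ are the asymmetry parameters of the baryon and the antibaryon. Fayyazuddin [2] proposed to study both in $B\to N_1\bar N_2$. His determination of $2\beta+\gamma$ assumes that the $b\to c$ and $b\to u$ amplitudes have equal hadronic matrix elements (Eq. (24) of [2]).

Such an assumption is hard to avoid, because the ratio $r$ of the two amplitudes is about $0.02$ and terms of order $r^2$ cannot be measured in practice. The same difficulty occurs in $B\to D^{(*)}\pi$ [3]. London, Sinha and Sinha [4] removed it in $B\to D^*\rho$ by using the interference of helicity amplitudes. Sinha, Sinha and Soffer [5] extended this to two or more interfering intermediate states of known shape. In both works the rate is the squared modulus of a single amplitude.

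For baryons, time-dependent spin correlations were studied in [6,7], and the two amplitudes for $p\bar\Lambda_c^-$ were recently calculated in perturbative QCD [8]. Spin has also been used to extract $\gamma$ from $\Lambda_b\to\Lambda D$ [9], where the neutral $D$ meson allows several flavor combinations to be selected.

Several observed $B^0$ modes with one charmed baryon, among them $p\bar\Lambda_c^-\pi^0$ and $p\bar\Sigma_c\pi$, have branching ratios of order $10^{-4}$ [10]. They contain a proton whose spin is not measured, so their rates are incoherent sums. In this paper we determine when such a sum still fixes $\phi$ without the $r^2$ terms, and we give $\phi$ explicitly. The main formulas are Eqs. (9) and (17). We use two old tools, the rank conditions on density matrices [11] and the complex zeros of amplitudes [12]. To our knowledge, their use to extract $\phi$ in the presence of an unobserved spin is new.

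Let $f$ be a final state containing a $\bar c$ quark. At fixed momenta we write its amplitudes as $d\times k$ matrices. The row labels the $d$ spin states that are analyzed, and the column labels the $k$ states that are summed over. We take the states of $\bar f$ to be the $CP$ images of those of $f$. The transitions $b\to c\bar ud$ and $b\to u\bar cd$ have no penguin contributions, so that

$$
\langle f|\mathcal H_W|B^0\rangle=\langle \bar f|\mathcal H_W|\bar B^0\rangle=F,\qquad
\langle f|\mathcal H_W|\bar B^0\rangle=e^{-i\gamma}G,\qquad
\langle \bar f|\mathcal H_W|B^0\rangle=e^{i\gamma}G. \tag{2}
$$

The matrices $F$ and $G$ contain all strong phases. No relation between them is assumed.

## 2. Decay Rates and Spin Density Matrices

We take $q/p=e^{-2i\beta}$, absorbing a conventional sign in $G$, and neglect the width difference. With $\mu=\Delta m\,t/2$, and apart from overall phases and the exponential decay, the amplitudes for $B^0(t)\to f$ and $\bar B^0(t)\to f$ are

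$$
F\cos\mu+ie^{-i\phi}G\sin\mu,\qquad e^{-i\phi}G\cos\mu+iF\sin\mu .
$$

Summing over the unobserved states gives the $d\times d$ rate matrices

$$
\begin{aligned}
\Gamma(B^0(t)\to f)&=e^{-\Gamma t}\left[\rho\cos^2\mu+\rho'\sin^2\mu-T\sin\Delta mt\right],\\
\Gamma(\bar B^0(t)\to f)&=e^{-\Gamma t}\left[\rho'\cos^2\mu+\rho\sin^2\mu+T\sin\Delta mt\right].
\end{aligned} \tag{3}
$$

For $\bar f$ one interchanges $B^0$ and $\bar B^0$ and replaces $T$ by $\bar T$. Here

$$
\rho=FF^\dagger,\quad \rho'=GG^\dagger,\quad
T=\mathrm{Im}\,(e^{-i\phi}GF^\dagger),\quad
\bar T=\mathrm{Im}\,(e^{i\phi}GF^\dagger), \tag{4}
$$

with $\mathrm{Im}\,X=(X-X^\dagger)/2i$. We define $r^2=\mathrm{Tr}\rho'/\mathrm{Tr}\rho$.

The modes of interest are:

| | Mode | Spins analyzed | $d$ | $k$ |
|---|---|---|---|---|
| i | $\Lambda\bar\Xi_c^0,\ \Sigma^+\bar\Xi_c^-$ | both | 2 | 1 |
| ii | $p\bar\Lambda_c^-$ | charmed baryon | 2 | 2 |
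| iii | $p\bar\Sigma_c(2520)\pi$ | charmed baryon | 4 | 2 |
| iv | $p\bar\Lambda_c^-\pi^0,\ p\bar\Sigma_c(2455)\pi$ | charmed baryon | 2 | 2 |

In (i) the two states are the helicity states $++$ and $--$. Their interference is observable in the correlation of the two baryon decays [6,7]. In (ii) and (iv) the matrices follow from the rate and the polarization of the $\Lambda_c$. Its analyzing powers have been measured separately for particle and antiparticle [13].

In (iii) we treat the spin-$3/2$ resonance as isolated and use the method of Byers and Fenster [14]. Let $\mathbf n$ be the direction of the $\Lambda_c$ in the resonance rest frame, and $\vartheta$ the helicity angle of its decay. The distribution is

$$
W(\mathbf n,\vartheta)\propto\sum_{\lambda=\pm1/2}\langle \mathbf n,\lambda|\rho|\mathbf n,\lambda\rangle\,(1+2\lambda\alpha\cos\vartheta). \tag{5}
$$

The multipoles of $\rho$ of rank $0,1,2,3$ enter with weights proportional to $1$, $\lambda$, $3\lambda^2-\frac{15}{4}$ and $5\lambda^3-\frac{41}{4}\lambda$. None of these vanishes at $\lambda=\pm\frac12$. Hence the whole matrix is measured, and the same holds for $T$ and $\bar T$.

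Since $\rho'$ is of order $r^2$, we take **the data** to be $\rho$, $T$ and $\bar T$ only. We call a phase $\psi$ **allowed** if some amplitudes $\tilde F,\tilde G$ reproduce the data through Eq. (4) with $\phi$ replaced by $\psi$. The change $(G,\phi)\to(-G,\phi+\pi)$ leaves every rate unchanged, so at best $\phi$ is found modulo $\pi$. Multiples of $\pi/2$ require $\bar T=\pm T$, which can be checked directly. From now on we take $\sin2\phi\neq0$ and $\sin2\psi\ne0$.

Define

$$
Y(\psi)=\bar T-e^{2i\psi}T .
$$

At $\psi=\phi$ the terms in $GF^\dagger$ cancel, and Eq. (4) gives

$$
Y(\phi)=e^{i\phi}\sin2\phi\;FG^\dagger . \tag{6}
$$

Hence an allowed phase must satisfy

$$
\rho=\tilde F\tilde F^\dagger,\qquad Y(\psi)=e^{i\psi}\sin2\psi\;\tilde F\tilde G^\dagger . \tag{7}
$$

These conditions are also sufficient. If they hold, the differences between the predicted and measured matrices obey $\delta\bar T=e^{2i\psi}\delta T$. Both differences are Hermitian and $e^{2i\psi}$ is not real, so both vanish.

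## 3. Time-Dependent Baryon Decay Modes of $B^0$

### 3.1 Fixed kinematics

Let $Q$ be the orthogonal projector on the null space of $\rho$. Let $\rho^+$ be the inverse of $\rho$ on its range, extended by zero.

Any solution of Eq. (7) has $Q\tilde F=0$, and therefore $QY(\psi)=0$. Conversely, if $QY(\psi)=0$, then

$$
\tilde F=F,\qquad \tilde G^\dagger=\frac{F^\dagger\rho^+Y(\psi)}{e^{i\psi}\sin2\psi} \tag{8}
$$

solves Eq. (7), because $FF^\dagger\rho^+=1-Q$. Furthermore, $\tilde F^\dagger\rho^+\tilde F$ is an orthogonal projector for any solution. Thus

$$
Y^\dagger\rho^+Y\le\sin^22\psi\;\tilde G\tilde G^\dagger ,
$$

with equality for the solution (8). We have obtained the following.

**Result 1.** *At fixed kinematics, $\psi$ is allowed if and only if $Q\bar T=e^{2i\psi}QT$. If $QT=0$, every phase is allowed. If $QT\neq0$, the phase is unique modulo $\pi$ and*

$$
e^{2i\phi}=\frac{\mathrm{Tr}(Q\bar TT)}{\mathrm{Tr}(QT^2)} . \tag{9}
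$$

*For an allowed $\psi$, the smallest possible $b\to u$ rate $\mathrm{Tr}\,\tilde G\tilde G^\dagger$ is*

$$
R(\psi)=\frac{\mathrm{Tr}\left[Y(\psi)^\dagger\rho^+Y(\psi)\right]}{\sin^22\psi}. \tag{10}
$$

Now $QT=e^{-i\phi}QGF^\dagger/2i$. When $F$ has rank $k<d$, this vanishes only if the columns of $G$ lie in the span of those of $F$.

For the modes (i), Eq. (9) therefore gives $\phi$ unless $G\propto F$. This case is coherent and is the two-amplitude case of [4,5]. The assumption made in [2] is an instance of the exceptional case $G\propto F$.

For the modes (iii), $\rho$ has rank at most two in a four-dimensional space. For generic amplitudes Eq. (9) gives $\phi$ at each point of the Dalitz plot separately, although the proton spin is summed over.

For the mode (ii), angular momentum conservation makes $F$ and $G$ diagonal in helicity. Then $QGF^\dagger=0$, and the solution (8) is diagonal too. Hence **every phase is allowed in $B^0\to p\bar\Lambda_c^-$**. If a bound $r\le r_{\max}$ is supplied, Eq. (10) shows that the allowed phases are exactly those with

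$$
\sum_{\lambda}\frac{1}{4\rho_\lambda}\left[\frac{(\bar T_\lambda-T_\lambda)^2}{\sin^2\psi}+\frac{(\bar T_\lambda+T_\lambda)^2}{\cos^2\psi}\right]\le r_{\max}^2\,\mathrm{Tr}\rho , \tag{11}
$$

where the sum runs over helicities with $\rho_\lambda\ne0$.

In practice $\rho$ is only nearly singular, because of binning or of other waves under the resonance. Binning merely enlarges the set of unobserved states, so Eq. (6) still holds. Let $v$ be a unit row vector with $v\rho v^\dagger=\eta\,\mathrm{Tr}\rho$. Equation (6) gives $\|vY(\phi)\|\le r\sqrt\eta\,\mathrm{Tr}\rho$, and hence

$$
\left|\frac{v\bar TTv^\dagger}{vT^2v^\dagger}-e^{2i\phi}\right|\le\sqrt\eta\;\frac{r\,\mathrm{Tr}\rho}{\|vT\|}. \tag{12}
$$

Since $T$ is of order $r$, the binning error is not enhanced by $1/r$. Interfering waves can be treated exactly by the method that follows.

### 3.2 Equal numbers of analyzed and unobserved states

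For the modes (iv) we have $d=k$, and $\rho$ is generically invertible. By Result 1, no single point of the Dalitz plot then constrains $\phi$. The dependence on the kinematics does.

Let $x$ be one real kinematic variable, with the others held fixed. We assume that $F$ and $G$ are holomorphic in a connected open set $D$ that contains a physical interval of $x$ and is symmetric under complex conjugation. For any matrix function put $M^\sharp(x)=[M(x^*)]^\dagger$. This is holomorphic, and equals $M^\dagger$ for real $x$. Replacing $\dagger$ by $\sharp$ in Eqs. (4), (6) and (7) gives their unique continuations to $D$. In this subsection the alternative amplitudes $\tilde F,\tilde G$ are also required to be holomorphic in $D$.

Let $\hat\rho=\mathrm{adj}\,\rho$ be the adjugate matrix. For $d=2$ it is $(\mathrm{Tr}\rho)1-\rho$. From the data we form six functions:

$$
\begin{gathered}
\Delta=\det\rho,\qquad \tau=\mathrm{Tr}(\hat\rho T),\qquad \bar\tau=\mathrm{Tr}(\hat\rho\bar T),\\
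E=\mathrm{Tr}\,\hat\rho\,(T^2+\bar T^2),\qquad
H=\mathrm{Tr}\,\hat\rho\,\{T,\bar T\},\qquad
K=i\,\mathrm{Tr}\,\hat\rho\,[T,\bar T].
\end{gathered} \tag{13}
$$

They do not depend on the spin basis. For a spin-$1/2$ baryon with polarization $\mathbf P$, one has $\Delta=\frac14(\mathrm{Tr}\rho)^2(1-\mathbf P^2)$.

Put $a=\det F$ and $b=\mathrm{Tr}[(\mathrm{adj}\,F)\,G]$. Using $\hat\rho=(\mathrm{adj}\,F^\sharp)(\mathrm{adj}\,F)$, we find for real $x$

$$
\Delta=|a|^2,\qquad \tau=\mathrm{Im}(e^{-i\phi}ba^*),\qquad \bar\tau=\mathrm{Im}(e^{i\phi}ba^*). \tag{14}
$$

These are the observables of a *coherent, spinless* decay with amplitudes $a$ and $b$. Taking the determinant has removed the incoherent sum over the proton spin.

Equation (14) gives $\bar\tau-e^{2i\phi}\tau=e^{i\phi}\sin2\phi\;ab^\sharp$. Multiplying this by its $\sharp$-conjugate, we get throughout $D$

$$
\tau^2+\bar\tau^2-2\tau\bar\tau\cos2\phi=\Delta\,bb^\sharp\sin^22\phi . \tag{15}
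$$

A second identity follows from $F^\sharp\hat\rho F=\Delta\cdot1$. With Eq. (6) this gives $Y^\sharp\hat\rho\,Y=\Delta\,\rho'\sin^22\phi$ for $Y=Y(\phi)$. On the other hand,

$$
YY^\sharp=T^2+\bar T^2-\cos2\phi\,\{T,\bar T\}-i\sin2\phi\,[T,\bar T].
$$

Taking the trace with $\hat\rho$, we obtain

$$
E-H\cos2\phi-K\sin2\phi=\Delta\,\mathrm{Tr}\rho'\,\sin^22\phi . \tag{16}
$$

The unmeasured quantities $bb^\sharp$ and $\mathrm{Tr}\rho'$ appear in Eqs. (15) and (16) only multiplied by $\Delta$. They drop out at its zeros. At such a zero Eq. (15) says that $\bar\tau=e^{\pm2i\phi}\tau$, so $\tau\ne0$ implies $\bar\tau\ne0$. Hence we have the main result.

**Result 2.** *Let $z\in D$ be a zero of $\det\rho$ at which $\tau\neq0$ and $K\ne0$. Then the phase is unique modulo $\pi$, and*

$$
\boxed{\;\cos2\phi=\left.\frac{\tau^2+\bar\tau^2}{2\tau\bar\tau}\right|_{x=z},\qquad
\sin2\phi=\left.\frac{E-H\cos2\phi}{K}\right|_{x=z}\;} \tag{17}
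$$

The hypotheses on $z$ can be checked on the data. The right-hand sides must be real, must lie on the unit circle, and must agree at all such zeros. These are tests of the method.

We next show that the zeros contain all the information on $\phi$. At a simple zero of $\Delta$ we have $\hat\rho\neq0$, because $d\Delta/dx=\mathrm{Tr}(\hat\rho\,d\rho/dx)$. Thus $\rho$ has a left null vector $v$ and a right null vector $u$, each unique up to scale, and we may take $\hat\rho=uv$.

**Result 3.** *Suppose that $\Delta$ has finitely many zeros in $D$, all simple. Then $\psi$ is allowed if and only if at each zero*

$$
v\,(\bar T-e^{2i\psi}T)=0\qquad\text{or}\qquad(\bar T-e^{-2i\psi}T)\,u=0 . \tag{18}
$$

To prove necessity, write $\Delta=\det\tilde F\,\det\tilde F^\sharp$. At a simple zero exactly one factor vanishes. If it is the first, $\tilde F^\sharp$ is invertible, so $v\rho=0$ implies $v\tilde F=0$. Equation (7) then gives $vY(\psi)=0$. If it is the second, then $\tilde F^\sharp u=0$, and so $Y(\psi)^\sharp u=0$. These are the two alternatives in Eq. (18).

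To prove sufficiency, note that a real zero of $\Delta=aa^\sharp$ would be multiple. The zeros therefore form conjugate pairs, and $a$ vanishes at exactly one member of each pair. Since $\rho(z^*)=\rho(z)^\dagger$, the second alternative at $z$ is the first alternative at $z^*$. We can thus choose from each pair a point $\zeta$ at which $vY(\psi)=0$.

If $a$ vanishes at $\zeta^*$ instead of $\zeta$, let $\Pi$ be the orthogonal projector on the one-dimensional kernel of $F(\zeta^*)$. Multiply $F$ on the right by the Blaschke–Potapov factor [15]

$$
U(x)=1-\Pi+\Pi\,\frac{x-\zeta}{x-\zeta^*}.
$$

The product $FU$ is holomorphic, because $F(\zeta^*)\Pi=0$. It gives the same $\rho$, because $UU^\sharp=1$. Its determinant has the zero moved from $\zeta^*$ to $\zeta$, with the other zeros unchanged.

After finitely many steps we reach an $\tilde F$ whose determinant vanishes exactly at the chosen points. At each of them the rows of $\mathrm{adj}\,\tilde F$ are multiples of $v$, so $(\mathrm{adj}\,\tilde F)\,Y(\psi)$ vanishes there. Therefore

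$$
\tilde G^\sharp=\frac{(\mathrm{adj}\,\tilde F)\,Y(\psi)}{e^{i\psi}\sin2\psi\;\det\tilde F}
$$

is holomorphic in $D$. It solves Eq. (7), which completes the proof.

Result 3 has two immediate consequences. If $\Delta$ has no zero, every phase is allowed. In a spinless decay, with $d=k=1$, condition (18) is symmetric under $\psi\to-\psi$, so holomorphy alone cannot fix the sign of $\sin2\phi$. For baryons the sign is fixed by the commutator in $K$.

The spin of the charmed baryon cannot be dispensed with in this setting. If it too is summed over, $F$ is a row of four functions. When they have no common zero, there is a holomorphic column $C$ with $FC=1$. Then $\tilde G^\sharp=CY(\psi)/(e^{i\psi}\sin2\psi)$ solves Eq. (7) for every $\psi$.

### 3.3 Three-body modes

It remains to show that the zeros required in Result 2 exist. Consider $B^0\to p\bar\Lambda_c^-\pi^0$ at fixed $\bar\Lambda_c^-\pi^0$ mass. The treatment of $p\bar\Sigma_c(2455)\pi$ is the same.

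In the rest frame of this pair, take the $z$ axis along the proton line. Let $x=\theta$ be the polar angle of the antibaryon, and write $c=\cos\theta$, $s=\sin\theta$. The proton helicity fixes the projection $h=\pm\frac12$ of the total angular momentum $J$ of the pair. The partial wave expansion is

$$
F_{mh}(\theta)=\sum_{J,L}F_h^{JL}\,\langle L,h-m;\tfrac12,m|J,h\rangle\,Y_{L,h-m}(\theta,0), \tag{19}
$$

and similarly for $G$. Here $m$ is the spin projection of the antibaryon.

Suppose $J\le J_{\max}$. The diagonal elements are then polynomials in $c$, and the off-diagonal elements are $s$ times polynomials in $c$. Reversing the sign of $s$ amounts to conjugation by $\sigma_z$. Consequently $a$ and all six functions (13) are polynomials in $c$. Evaluating Eq. (17) requires only a finite number of angular moments and a root of one polynomial.

For the $J=\frac12$ waves alone,

$$
F=\begin{pmatrix}S_++cP_+& sP_-\\ sP_+&S_--cP_-\end{pmatrix},\qquad
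a=S_+S_--P_+P_-+(P_+S_--S_+P_-)\,c . \tag{20}
$$

Thus the interference of an $S$ wave with a $P$ wave already produces a zero.

As a check, take a real $\epsilon\neq0$ and

$$
F=\begin{pmatrix}1+ic&0\\ is&1\end{pmatrix},\qquad
G=\begin{pmatrix}\epsilon&0\\0&0\end{pmatrix}. \tag{21}
$$

Then

$$
\rho=\begin{pmatrix}1+c^2&s(c-i)\\ s(c+i)&2-c^2\end{pmatrix},\qquad
T=-\epsilon\begin{pmatrix}\sin\phi+c\cos\phi&\frac12se^{-i\phi}\\[2pt] \frac12se^{i\phi}&0\end{pmatrix},
$$

and $\bar T$ follows from $\phi\to-\phi$. Here $\Delta=1+c^2$, so $\rho$ is invertible at every physical angle. At the zero $c=i$, $s=\sqrt2$ we find

$$
\begin{gathered}
\tau=-i\epsilon e^{-i\phi},\qquad \bar\tau=-i\epsilon e^{i\phi},\qquad K=3\epsilon^2\sin2\phi,\\
E=\epsilon^2(3-2\cos2\phi),\qquad H=\epsilon^2(3\cos2\phi-2).
\end{gathered}
$$

Equation (17) returns $\cos2\phi$ and $\sin2\phi$, and $\epsilon$ cancels.

This behavior is generic. Fix any $J_{\max}\ge\frac12$, and let $n$ be the largest degree of $\Delta(c)$ that occurs. This degree is attained for almost all $F$. For such $F$, the polynomial $\Delta$ has no simple zero exactly when it divides $(d\Delta/dc)^n$. The remainder of this division is a rational function of the real and imaginary parts of the $F_h^{JL}$. It is not identically zero, since the simple zeros of example (21) survive small perturbations. Hence $\Delta$ has a simple zero for almost all $F$.

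That zero is not real, because $\Delta=|a(c)|^2$ for all real $c$. In particular $s\neq0$ there. Choose the member $z$ of the conjugate pair at which $a=0$. At this point $vF=0$, while $F\neq0$ and $F^\sharp$ is invertible. Also

$$
vT=\frac{e^{-i\phi}}{2i}\,vGF^\sharp,\qquad v\bar T=e^{2i\phi}vT .
$$

With $\hat\rho=uv$ and Eq. (6), this gives

$$
\tau=\frac{e^{-i\phi}}{2i}\,vGF^\sharp u,\qquad
K=i\,vT\,Y(\phi)\,u=\tfrac12\sin2\phi\;vGF^\sharp FG^\sharp u . \tag{22}
$$

By Eq. (20), $G(z)$ ranges over all $2\times2$ matrices as the $J=\frac12$ waves of $G$ vary, and so does $G(z^*)$. Thus $\tau$ is a nonzero linear form in the partial waves of $G$. Likewise $K$ is the diagonal value of a nonzero sesquilinear form in them. By the polarization identity, such a diagonal value cannot vanish identically. Both $\tau$ and $K$ therefore vanish only on sets of measure zero.

**Result 4.** *For every finite $J_{\max}\geq\frac12$, and for all partial wave amplitudes outside a set of measure zero, the data at a single value of the pair mass determine $2\beta+\gamma$ modulo $\pi$ through Eq. (17). No line shape, strong phase or value of $r$ is needed.*

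Resonances in the crossed channels make the series (19) infinite. Result 2 remains exact in that case, provided that a suitable zero lies in the domain of holomorphy. Suppose, for example, that $F$ and $G$ are holomorphic and bounded for $|\mathrm{Im}\,\theta|<w$, with a suitable simple zero $z$ in this strip. The Fourier coefficients of order $j$ of the data are then $O(e^{-wj})$. Truncating them at order $j$ moves the zero and the functions (13) by an exponentially small amount. The phase obtained from Eq. (17) therefore converges geometrically in $j$. Statistical errors are amplified by the continuation, so zeros near the physical region are the most useful.

### 3.4 Experimental uncertainties

Equations (9) and (17) are unchanged if $\rho$ is rescaled, or if $T$ and $\bar T$ are rescaled by a common factor. A common tagging dilution therefore cancels.

They are also unchanged if arbitrary real multiples of $\rho$ are added to $T$ and $\bar T$. This follows from $Q\rho=0$ in the first case, and from $\hat\rho\rho=\rho\hat\rho=0$ at $z$ in the second. Tag-side interference at the $\Upsilon(4S)$, which is comparable to the signal in $B\to D^{(*)}\pi$ [16], has this form at leading order and drops out. If the untagged matrix $\rho+\rho'$ is used in place of $\rho$, the phase obtained at a simple zero changes only at order $r^2$.

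The statistical cost is large. For a probability $|M|^2$ one has $(\partial_\phi|M|^2)^2/|M|^2\le4|\partial_\phi M|^2$. Summing over final states and both initial flavors bounds the Fisher information per event by $4r^2/(1+r^2)$. For $r=0.02$, an error of $0.1$ rad thus needs at least $6\times10^4$ perfectly tagged events, even with known amplitudes. A real analysis will need many more. Our results establish that the phase is determined; we have made no sensitivity study, and do not claim a precision competitive with meson modes.

## 4. $CP$ Asymmetry in the Baryon Decay

In the chain $B^0\to p\bar\Lambda_c^-\to p\bar pK^0$ considered in [2], the angular distribution of the favored decay measures only a product. One factor is the helicity asymmetry $\alpha_f$ of the $B$ decay, and the other is the analyzing power of the charmed baryon. A difference between this chain and its conjugate cannot be assigned to either step. In the modes (iii), the rank condition [11] separates the two.

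Let $\Theta$ be the time reversal operator on the spin-$3/2$ states, and put

$$
\rho_{e}=\tfrac12(\rho+\Theta\rho\Theta^{-1}),\qquad \rho_{o}=\tfrac12(\rho-\Theta\rho\Theta^{-1}).
$$

These are the parts of $\rho$ with even and odd multipoles. If $\alpha$ is unknown, Eq. (5) determines $\rho_e$ and $\Omega=\alpha\rho_o$.

Suppose that $\rho_e$ is invertible. This is the generic case in a three-body decay; it holds, for example, when $\rho$ has rank two and is supported on the spin projections $\frac32$ and $\frac12$. Let $V$ be the null space of $\rho$, whose dimension is at least two. On $V$ we have $\rho_o=-\rho_e$, and on $\Theta V$ we have $\rho_o=\rho_e$. A vector common to both spaces would be annihilated by $\rho_e$, so together they span all four states. Hence $(\rho_e^{-1}\rho_o)^2=1$.

**Result 5.** *In the modes (iii), wherever $\rho_e$ is invertible,*

$$
\alpha^2=\tfrac14\,\mathrm{Tr}\left[(\rho_e^{-1}\Omega)^2\right]. \tag{23}
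$$

This argument applies to $f$ and $\bar f$ separately and does not use the $CP$ relations (2). It therefore gives $|\alpha|$ and $|\bar\alpha|$ for arbitrary $CP$ violation in the $B$ decay. With the known signs of $\alpha$ and $\bar\alpha$ [13], one obtains $\delta\alpha$ of Eq. (1).

The equality of the matrices $\rho$ reconstructed from $f$ and $\bar f$ is then a separate test of $CP$ in the $B$ decay, generalizing the relation $\bar\alpha_{\bar f}=-\alpha_f$ of [2]. Finally, Eq. (9) gives $2\beta+\gamma$. A single mode thus separates the three effects without a measurement of the proton spin.

## References

1. J. F. Donoghue, X.-G. He and S. Pakvasa, Phys. Rev. D **34**, 833 (1986).
2. Fayyazuddin, *Baryon Modes of B Meson Decays*, arXiv:0709.3364.
3. I. Dunietz, Phys. Lett. B **427**, 179 (1998).
4. D. London, N. Sinha and R. Sinha, Phys. Rev. Lett. **85**, 1807 (2000), hep-ph/0005248.
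5. N. Sinha, R. Sinha and A. Soffer, *Improved measurement of $2\beta+\gamma$*, hep-ph/0506283.
6. J. Charles, A. Le Yaouanc, L. Oliver, O. Pène and J.-C. Raynal, hep-ph/9806347.
7. C.-Q. Geng, X.-N. Jin and C.-W. Liu, arXiv:2306.14280.
8. Z.-T. Zou, Y. Li and Z. Rui, arXiv:2607.02876.
9. Y. Du, C.-Q. Geng, X.-G. He, C.-W. Liu, S.-L. Liu and X.-Y. Liu, arXiv:2605.09682.
10. S. Navas *et al.* (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).
11. P. Eberhard and M. L. Good, Phys. Rev. **120**, 1442 (1960); S. U. Chung and T. L. Trueman, Phys. Rev. D **11**, 633 (1975).
12. A. Gersten, Nucl. Phys. B **12**, 537 (1969); E. Barrelet, Nuovo Cim. A **8**, 331 (1972).
13. LHCb Collaboration, arXiv:2409.02759. For the $pK\pi$ polarimeter, see arXiv:2301.07010.
14. N. Byers and S. Fenster, Phys. Rev. Lett. **11**, 52 (1963).
15. V. P. Potapov, Trudy Moskov. Mat. Obshch. **4**, 125 (1955).
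16. O. Long, M. Baak, R. N. Cahn and D. Kirkby, Phys. Rev. D **68**, 034010 (2003).
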